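# Imprimitivity over the maximal Kac quantum subgroup: growth conditions and a coamenable counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the maximal Kac subgroup of a compact quantum group $G$. We study when the $G$-equivariant correspondences between homogeneous spaces induced from $K$ are themselves induced. Hoshino proved this under a finiteness assumption and for Drinfeld–Jimbo deformations. In the tracial case we give a necessary and sufficient numerical criterion, valid for every $G$. We deduce full imprimitivity whenever $\widehat K$ has polynomial growth or $K$ is cocommutative. For dualizable correspondences we find a sharp exponential growth threshold. At the threshold imprimitivity fails, even for coamenable $G$. The counterexample also answers a question of Vaes and Valvekens on fiber functors.

## 1. Introduction

Let $G$ be a compact quantum group with antipode $\mathsf S$. Its maximal Kac subgroup $K$ is obtained by imposing $\mathsf S^2=\mathrm{id}$ on $\mathcal O(G)$. All actions are reduced, and all representations are finite dimensional and unitary.

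A *homogeneous space* is a unital C\*-algebra with an ergodic action. It is *tracial* if its invariant state is a trace. For homogeneous spaces $A,B$ of $K$, put $\tilde A=\mathrm{Ind}_K^GA$ and $\tilde B=\mathrm{Ind}_K^GB$. Write $\mathrm{Corr}$ for the category of equivariant correspondences that are finitely generated as right modules. The imprimitivity problem asks whether the fully faithful functor
$$\mathrm{Ind}\colon \mathrm{Corr}_K(A,B)\longrightarrow \mathrm{Corr}_G(\tilde A,\tilde B)\tag{1}$$
is an equivalence.

Let $\mathcal M_A$ be the category of finitely generated $K$-equivariant Hilbert $A$-modules, and $I_A$ its set of irreducible classes. For tracial $A$, let $d_A(X)$ be the Murray–von Neumann dimension of $X\in\mathcal M_A$. Every $M\in\mathrm{Corr}_G(\tilde A,\tilde B)$ defines a functor $F_M\colon\mathcal M_A\to\mathcal M_B$ by
$$\mathrm{Ind}\,F_M(X)\cong(\mathrm{Ind}\,X)\otimes_{\tilde A}M .$$

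### Previous results

The best results I know are due to Hoshino [H1].

1. The functor (1) is an equivalence if $A=B$ is tracial and $I_A$ is finite (Theorem 4.29).
2. If $A$ is induced from a cocommutative subgroup, induction is bijective on equivariant Picard groups and automorphism groups (Theorems 4.31 and 4.33).
3. If $G$ is a Drinfeld–Jimbo deformation, so that $K$ is a torus, then (1) is always an equivalence. There is a similar statement for homomorphisms (Theorem 5.4 and Corollary 5.5).

Hoshino later proved imprimitivity for finite index coideals [H2], whose module categories are again finite. For coamenable $G$, Neshveyev and Yamashita [NY] proved the related result that dimension-preserving fiber functors on $\operatorname{Rep}G$ correspond bijectively to those on $\operatorname{Rep}K$.

### New results

**Theorem A.** *Let $B$ be tracial. Then $M\in\mathrm{Corr}_G(\tilde A,\tilde B)$ is induced if and only if*
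$$d_B(F_M(V\otimes X))=\dim V\cdot d_B(F_MX)\qquad(V\in\operatorname{Rep}K,\ X\in\mathcal M_A).$$
*If $A$ is also tracial, this holds if and only if $d_B\circ F_M$ is a scalar multiple of $d_A$.*

For $A=B$ and invertible $M$, this criterion is essentially [H1, Proposition 4.24].

Let $H$ be a compact quantum group, and let $s$ range over its irreducible classes. We use two growth conditions, each required for every $w\in\operatorname{Rep}H$.

- $\widehat H$ has *polynomial growth* if $\sum_{s\subset w^{\otimes n}}(\dim s)^2$ is polynomially bounded in $n$.
- $H$ has *subexponential dimension growth* if $\max_{s\subset w^{\otimes n}}\dim s=e^{o(n)}$.

Compact groups satisfy both conditions, and duals of discrete groups satisfy the second. The first passes from $G$ to $K$, since the sum is the dimension of the coefficient space of $w^{\otimes n}$.

**Theorem B.** *Let $B$ be tracial. Then (1) is an equivalence in each of the following cases:*

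- *(a) $A$ is induced from a subgroup $H\subset K$ such that $\widehat H$ has polynomial growth;*
- *(b) $A$ is tracial, $\sup_{I_A}d_A<\infty$ and $\inf_{I_B}d_B>0$;*
- *(c) $A$ is tracial and $\sum_{i\in I_A}d_A(i)^2<\infty$.*

*In particular, (1) is an equivalence for all homogeneous spaces $A,B$ if $K$ is cocommutative or $\widehat K$ has polynomial growth.*

*If $\widehat K$ has polynomial growth, then moreover the counit is the only tracial state on $\mathcal O(K\backslash G)$. In that case every unital equivariant $*$-homomorphism $\mathrm{Ind}\,C\to\mathrm{Ind}\,C'$ is induced, for all unital $K$-C\*-algebras $C,C'$ such that $C'$ has a faithful family of tracial states.*

This contains the results on correspondences in 1–3. It extends 2 from invertible correspondences to all of them, and it extends 3 to every $G$ whose maximal Kac subgroup is classical.

We say that $M$ *has an expectation* if there is a faithful, unital, completely positive, $G$-equivariant $\tilde A$-bimodule map $\mathcal L_{\tilde B}(M)\to\tilde A$. Every nonzero dualizable correspondence has one.

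For $u\in\operatorname{Rep}G$, let $\rho_u$ be the positive Woronowicz operator. Let $\gamma(u)$ be the smallest ratio greater than $1$ of two of its eigenvalues, with $\gamma(u)=\infty$ if $\rho_u=1$. For tracial $A$ put
$$\omega_u(A)=\sup_{i\in I_A}\ \limsup_{n\to\infty}\ \max_{j\in I_A,\ j\subset u^{\otimes n}\otimes i}\ \max\{d_A(j),d_A(j)^{-1}\}^{1/n}.$$

**Theorem C.** *Let $A,B$ be tracial. Suppose that $\operatorname{Rep}G$ is generated by self-conjugate representations $u$ with*
$$\omega_u(A)\,\omega_u(B)<\gamma(u).\tag{2}$$
*Then every $M\in\mathrm{Corr}_G(\tilde A,\tilde B)$ that has an expectation is induced.*

*For $A=B$, induction is therefore a tensor equivalence on dualizable correspondences. It is bijective on equivariant Picard and automorphism groups, and every finite quantum $G$-covering space of $\tilde A$ in the sense of [H1] is induced.*

*All the hypotheses hold if $A$ and $B$ are induced from subgroups of $K$ with subexponential dimension growth.*

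**Theorem D.** *For every integer $r\ge2$ there are a coamenable compact quantum group $G$, generated by a self-conjugate representation $u$, and a tracial homogeneous space $A$ of $K$, such that:*

- *$\dim u=2r$, $\dim_qu=r^2+1$, and $\omega_u(A)^2=\gamma(u)=r^2$;*
- *$\tilde A$ has an equivariant automorphism of finite order whose correspondence is not induced;*
- *$\mathcal O(K\backslash G)$ has a tracial state other than the counit.*

Thus the finiteness assumption in result 1 cannot simply be deleted, and coamenability cannot replace it. The inequality (2) also cannot be weakened to $\le$.

The construction gives a unitary fiber functor on the Arano–Vaes category [AV] of a non-unimodular group. Whether such a functor can exist was asked in [VV, Remark 6.2].

I do not know whether Theorem B(a) extends to intermediate growth for correspondences without an expectation.

## 2. Preliminaries

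Module categories are C\*-categories with finite direct sums and subobjects. Associators are suppressed. A module functor $F$ comes with natural unitaries $f_{u,X}\colon F(u\otimes X)\to u\otimes FX$ satisfying $f_{u\otimes v,X}=(1\otimes f_{v,X})f_{u,v\otimes X}$.

A *module trace* [Sc, H1] on a $\operatorname{Rep}K$-module category is a family of faithful positive functionals $\mathrm{Tr}_X$ on $\operatorname{End}(X)$ such that
$$\mathrm{Tr}_X(ST)=\mathrm{Tr}_Y(TS),\qquad \mathrm{Tr}_{V\otimes X}=\mathrm{Tr}_X\circ\mathrm{ptr}_V .$$
Here $T\colon X\to Y$ and $S\colon Y\to X$, and $\mathrm{ptr}_V$ is the partial trace defined by a standard solution of the conjugate equations in $\operatorname{Rep}K$. Put $d(X)=\mathrm{Tr}_X(1)$.

We use the following known results.

- **(P1)** [DY, Theorem 6.4] Every connected semisimple $\operatorname{Rep}K$-module category with a chosen irreducible object is equivalent to $(\mathcal M_A,A)$ for a homogeneous space $A$. Conversely, $\mathcal M_A$ is connected and semisimple.
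- **(P2)** [Va], [H1, Theorem 4.1] Induction from a quantum subgroup gives an equivalence between the equivariant modules over an algebra and those over its induced algebra. It respects the action of the representations of the larger group.
- **(P3)** [H1, Theorems 3.14 and 4.8] The source and target of (1) are equivalent to the categories of $\operatorname{Rep}K$-module functors and $\operatorname{Rep}G$-module functors $\mathcal M_A\to\mathcal M_B$, respectively. Induction becomes the forgetful functor, and tensor product becomes composition.
- **(P4)** [H1, Proposition 4.27] A homogeneous space $A$ of a Kac type group is tracial if and only if $\mathcal M_A$ has a module trace. This trace is unique up to a scalar. Normalizing it by $d(A)=1$ gives $d=d_A$.
- **(P5)** [Pi] All homogeneous spaces of a Kac type group with subexponential dimension growth are tracial.

Every representation of a subgroup embeds in the restriction of a representation of $G$. By (P3), this is why (1) is fully faithful.

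**Lemma 2.1.** *Let $A=\mathrm{Ind}_H^KA_0$, where $H$ has subexponential dimension growth. Then $A$ is tracial and $\omega_u(A)=1$ for all $u$. If $H$ is cocommutative, then $d_A=1$ on $I_A$.*

*Proof.* By (P2), (P4) and (P5), $\mathcal M_A$ has a $\operatorname{Rep}H$-module trace. Restriction from $K$ to $H$ preserves standard solutions, so this is also a $\operatorname{Rep}K$-module trace. If $i,j$ are irreducible and $j\subset s\otimes i$ with $s\in\operatorname{Irr}H$, then $i\subset\bar s\otimes j$. Hence
$$d(i)/\dim s\le d(j)\le d(i)\dim s,$$
which gives the remaining assertions. ∎

## 3. A defect identity

Let $\mathcal M,\mathcal N$ be $\operatorname{Rep}K$-module categories, not necessarily semisimple, and suppose that $\mathcal N$ has a module trace. Let $(F,f)\colon\mathcal M\to\mathcal N$ be a $\operatorname{Rep}G$-module functor. We say that $F$ *descends* if $f$ extends to a $\operatorname{Rep}K$-module structure.

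Fix $u\in\operatorname{Rep}G$ with unitary matrix $U_u$, and put $a=\rho_u^{-1}$. Since
$$(\mathrm{id}\otimes\mathsf S^2)(U_u)=(\rho_u\otimes1)U_u(\rho_u^{-1}\otimes1),\tag{3}$$
we have $a\in\operatorname{End}_K(u)$. Its eigenspaces $u_\lambda$ are therefore representations of $K$.

For $S\in\operatorname{End}(u\otimes X)$ write $S^F=f_{u,X}F(S)f_{u,X}^*$. Put
$$a_X=a\otimes1_{FX},\qquad a'_X=(a\otimes1_X)^F,\qquad \delta_u(X)=\mathrm{Tr}\big((a'_X-a_X)^2\big).$$

The next lemma is the Tannakian argument of [H1, Lemma 4.28 and Theorem 4.29].

**Lemma 3.1.** *Let $\mathcal U$ be a generating family of self-conjugate representations of $G$. Then $F$ descends if and only if $\delta_u(X)=0$ for all $u\in\mathcal U$ and all $X$.*

*Proof.* Necessity follows from naturality. For sufficiency, let $\mathcal L(u,v)$ consist of those $T\in\operatorname{Hom}_K(u,v)$ for which
$$f_{v,X}F(T\otimes1_X)=(T\otimes1)f_{u,X}\quad\text{for all }X.$$
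These spaces contain the $G$-intertwiners and are closed under adjoints, composition and tensor products. By Woronowicz's duality [NT, Theorem 2.3.2], they are the intertwiner spaces of a subgroup $L$ with $K\subset L\subset G$.

By hypothesis $\rho_u\in\mathcal L(u,u)$ for $u\in\mathcal U$. So (3) shows that $L$ is of Kac type, and hence $L=K$.

For $V\in\operatorname{Rep}K$, choose an isometry $t\colon V\to u|_K$ and set $f_{V,X}=(t^*\otimes1)f_{u,X}F(t\otimes1)$. Since $\mathcal L=\operatorname{Hom}_K$, these maps are unitary, independent of $t$, natural and multiplicative. ∎

Let $R_u^K$ be the canonical invariant vector of $\bar u\otimes u$ for $K$. Then $R_u=(1\otimes a^{1/2})R_u^K$ is invariant for $G$ [NT, §2.2]. For $T\in\operatorname{End}(u\otimes Y)$ define
$$\mathrm{qtr}(T)=(R_u^*\otimes1)(1_{\bar u}\otimes T)(R_u\otimes1).$$
In any category with a module trace,
$$\mathrm{Tr}(\mathrm{qtr}\,T)=\mathrm{Tr}((a\otimes1)T).\tag{4}$$

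Put $J=f_{\bar u,u\otimes X}F(R_u\otimes1_X)$. Since $R_u$ is a $G$-morphism, $R_u\otimes1_{FX}=(1\otimes f_{u,X})J$. Thus, for $T\in\operatorname{End}(u\otimes FX)$,
$$\mathrm{qtr}(T)=J^*(1_{\bar u}\otimes f_{u,X}^*Tf_{u,X})J.\tag{5}$$
In particular, by naturality of $f$,
$$\mathrm{qtr}(S^F)=F(\mathrm{qtr}\,S).\tag{6}$$

**Proposition 3.2.** *We have*
$$\delta_u(X)=\mathrm{Tr}(a_X'^2)-\mathrm{Tr}(a_X^2)=\sum_\lambda\lambda^2\Big(d(F(u_\lambda\otimes X))-\dim u_\lambda\cdot d(FX)\Big).\tag{7}$$

*Proof.* Put $c=\sum_\lambda\lambda^2\dim u_\lambda$. Then $\mathrm{qtr}(a\otimes1)=c\cdot1$ in either category. By (4) and (6),
$$\mathrm{Tr}(a_Xa'_X)=\mathrm{Tr}\big(F(\mathrm{qtr}(a\otimes1_X))\big)=c\,d(FX)=\mathrm{Tr}(a_X^2).$$
Expanding the square gives the first equality. The spectral projection of $a'_X$ at $\lambda$ has range isomorphic to $F(u_\lambda\otimes X)$, which gives the second. ∎

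In particular, $\delta_u$ is additive in $X$.

Suppose now that $\mathcal M=\mathcal M_A$ with $A$ tracial. Following [H1], put $h(i)=d(Fi)/d(i)$ for $i\in I_A$.

**Lemma 3.3.** *If $\delta_u(i)=0$, then $h(j)=h(i)$ for every irreducible $j\subset u\otimes i$.*

*Proof.* For $S\in\operatorname{End}(u\otimes i)$, the morphism $\mathrm{qtr}\,S$ is scalar. So (4) and (6) give
$$\mathrm{Tr}(a_iS^F)=h(i)\,\mathrm{Tr}((a\otimes1)S).$$
If $a_i=a_i'$, then $a_iS^F=((a\otimes1)S)^F$. Since $a$ is invertible, $\mathrm{Tr}(S^F)=h(i)\mathrm{Tr}(S)$ for all $S$. Take $S$ to be a projection onto a copy of $j$. ∎

**Proof of Theorem A.** By (P3), $M$ is induced exactly when $F_M$ descends. If it descends, the dimension identity is clear. Conversely, the identity makes (7) vanish, and Lemma 3.1 applies.

For tracial $A$, descent implies that $h$ is constant, by Lemma 3.3 and connectedness. A constant $h$ gives the dimension identity. ∎

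## 4. Proof of Theorem B

### A Liouville theorem for fusion rings

For discrete groups of polynomial growth, the following strong Liouville property is known [HS]. Our proof combines a gradient estimate in the spirit of [HS] with Carne's Chebyshev expansion [Ca]. It needs neither volume doubling nor a structure theorem.

**Proposition 4.1.** *Let $H$ be of Kac type, with $\widehat H$ of polynomial growth. Let $w$ be a self-conjugate representation containing the trivial one. Let $D$ be a nonnegative additive function on classes of representations, with $D(w\otimes V)=\dim w\cdot D(V)$ for all $V$. Then $D(s)=\dim s\cdot D(\mathbf 1)$ for every irreducible $s\subset w$.*

*Proof.* Let $\varphi$ be the Haar trace, and write $d_s=\dim s$. The irreducible characters $\chi_s$ are orthonormal, and $\|\chi_s\|\le d_s$. Extend $D$ linearly to their span.

Put $v=w\otimes w$ and $z=\chi_v/\dim v$. Then $0\le z\le1$, and $D(zy)=D(y)$ for all $y$ in this span. Let $\Sigma_\ell$ be the set of irreducibles in $v^{\otimes\ell}$; these sets increase with $\ell$. Put $t_n=\|z^n\|_2^2$. The constants $C_i$ below depend only on $w$.

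*Step 1: moments.* Write $z^n=\sum_{s\in\Sigma_n}c_s\chi_s$. Then $c_s\ge0$ and $\sum c_sd_s=1$. By Cauchy–Schwarz, $t_n^{-1}\le\sum_{s\in\Sigma_n}d_s^2$. Hence
$$\sigma:=\limsup_n\frac{-\log t_n}{\log n}<\infty .$$
Hölder's inequality gives $\varphi(z^{2n+1})\ge t_n^{1+1/(2n)}$. So for $n\ge2$,
$$\varphi((1-z)z^{2n})\le t_n\big(1-t_n^{1/(2n)}\big)\le C_1\frac{\log n}{n}\,t_n .$$

*Step 2: gradients.* Fix $\xi\in L^2(H)$. For a representation $V$, let $e(V)$ be the operator norm of $\eta\mapsto(U_V-1)(\eta\otimes\xi)$. By unitarity, $e(V\otimes V')\le e(V)+e(V')$. Also $e$ does not increase on passing to subrepresentations.

Summing over orthonormal bases gives
$$\|(1-\chi_s/d_s)\xi\|\le e(s),\qquad e(v)^2\le2\dim v\,\langle\xi,(1-z)\xi\rangle .$$
Taking $\xi=z^n$ and using Step 1,
$$\|(1-\chi_s/d_s)z^n\|_2\le C_2\,\ell\sqrt{\frac{\log n}{n}}\;t_n^{1/2}\qquad(s\in\Sigma_\ell).\tag{8}$$

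*Step 3: the mass of $D$.* Suppose that $C_2\ell\sqrt{(\log m)/m}\le\frac12$. For $s\in\Sigma_\ell$, the coefficient of $\chi_s$ in $z^{2m}$ is $\langle\chi_sz^m,z^m\rangle$. By (8) it is at least $d_st_m/2$. All other coefficients are nonnegative, and $D(z^{2m})=D(\mathbf 1)$. Therefore
$$\sum_{s\in\Sigma_\ell}d_sD(s)\le 2D(\mathbf 1)/t_m .\tag{9}$$

*Step 4: truncation.* Choose $\varepsilon>0$ with $3\varepsilon\sigma<\frac12$. For large $n$ put
$$\ell=\lceil n^{1/2+\varepsilon}\rceil,\qquad m=\lceil n^{1+3\varepsilon}\rceil .$$

Let $Z_n$ be simple random walk on $\mathbb Z$, and let $T_k$ be the Chebyshev polynomials. Expanding $\cos^n\theta$ gives $x^n=\mathbb E\,T_{|Z_n|}(x)$. Define
$$Q(x)=\mathbb E\big[T_{|Z_n|}(x)\,\big|\,|Z_n|\le\ell\big].$$
Then $\deg Q\le\ell$ and $Q(1)=1$. Hoeffding's inequality gives $|Q(x)-x^n|\le4e^{-\ell^2/(2n)}$ on $[-1,1]$. This error decays faster than every power of $n$, while $t_n$ is bounded below by a power of $n$.

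Fix $s\subset w$. Applying (8) to $\bar s\in\Sigma_1$ and taking adjoints, we get for large $n$
$$\|Q(z)\|_2\le2t_n^{1/2},\qquad\|Q(z)(1-\chi_s/d_s)\|_2\le C_3\sqrt{\frac{\log n}{n}}\;t_n^{1/2}.$$

Put $y=Q(z)^2(1-\chi_s/d_s)$, so that $D(y)=D(\mathbf 1)-D(s)/d_s$. The expansion of $y$ is supported in $\Sigma_{2\ell+1}$. Its coefficients satisfy
$$|\varphi(\chi_{s'}^*y)|\le d_{s'}\|y\|_1\le2C_3\,d_{s'}\sqrt{\frac{\log n}{n}}\;t_n .$$
For large $n$, (9) applies with $2\ell+1$ in place of $\ell$. Hence
$$|D(\mathbf 1)-D(s)/d_s|\le4C_3D(\mathbf 1)\sqrt{\frac{\log n}{n}}\;\frac{t_n}{t_m}.$$

Let $n\to\infty$ along a sequence realizing the limsup $\sigma$. Then $t_n=n^{-\sigma+o(1)}$ and $t_m\ge m^{-\sigma-o(1)}$, so $t_n/t_m\le n^{3\varepsilon\sigma+o(1)}$. The right side therefore tends to zero. ∎

**Corollary 4.2.** *In the setting of §3, suppose that the action on $\mathcal M$ factors through $\operatorname{Rep}H$, where $H\subset K$ and $\widehat H$ has polynomial growth. Then $F$ descends.*

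*Proof.* Fix $X$ and put $D(V)=d(F(V\otimes X))$ for $V\in\operatorname{Rep}H$. For $w$ restricted from $G$ we have $D(w\otimes V)=\dim w\cdot D(V)$. Every irreducible of $H$ lies in such a $w$ that is self-conjugate and contains $\mathbf 1$.

Proposition 4.1 gives $D(V)=\dim V\cdot d(FX)$ for all $V$. So (7) vanishes, and Lemma 3.1 applies. ∎

Together with (P2) and (P3), this proves case (a).

### Cases (b) and (c)

Let $F=F_M$, and let $u\in\operatorname{Rep}G$ be self-conjugate. The multiplicity $n_{ij}$ of $j$ in $u\otimes i$ is symmetric in $i,j$. Since $F$ is a module functor,
$$\sum_jn_{ij}d(j)=\dim u\cdot d(i),\qquad\sum_jn_{ij}d(j)\big(h(j)-h(i)\big)=0.\tag{10}$$
If $n_{ij}^\lambda$ is the multiplicity of $j$ in $u_\lambda\otimes i$, then (7) reads
$$\delta_u(i)=\sum_{\lambda,j}\lambda^2n^\lambda_{ij}\,d(j)\big(h(j)-h(i)\big).\tag{11}$$

*Case (c).* By (10), $h\ge0$ is harmonic for the Markov chain $p(i,j)=n_{ij}d(j)/(\dim u\cdot d(i))$. This chain is reversible for the finite measure $d(i)^2$, so each of its components is recurrent. Hence $h$ is constant on each component, and (11) gives $\delta_u=0$.

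*Case (b).* Suppose that $\delta_u(i)>0$. Then $a$ is not scalar. Let $g$ be the least distance between two of its distinct eigenvalues.

Both $a_i$ and $a_i'$ have spectrum in $\operatorname{Sp}(a)$. If $\|a_i'-a_i\|<g$, Weyl's eigenvalue inequality shows that they have the same eigenvalue list in every matrix block of $\operatorname{End}(u\otimes Fi)$. The first equality in (7) would then give $\delta_u(i)=0$. So $\|a_i'-a_i\|\ge g$, and consequently
$$\delta_u(i)\ge g^2\inf_{I_B}d_B .$$

On the other hand, (11) and (10) give
$$\delta_u(i)\le\|a\|^2\sum_jn_{ij}d(j)\big(h(j)-h(i)\big)_+=\|a\|^2\sum_jn_{ij}d(j)\big(h(i)-h(j)\big)_+ .$$
Hence some $j\subset u\otimes i$ satisfies $h(j)\le h(i)-c$, where
$$c=\frac{g^2\inf d_B}{\|a\|^2\dim u\cdot\sup d_A}>0 .$$
Since $i\subset u\otimes j$ and $h(i)\ne h(j)$, Lemma 3.3 gives $\delta_u(j)>0$. Iterating makes $h$ negative, a contradiction.

In both cases Lemma 3.1 applies. The assertion for all $A,B$ follows from (a), (b) and Lemma 2.1.

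### Traces and homomorphisms

Put $\mathcal Q=\mathcal O(K\backslash G)$. It is spanned by the entries of the rows $(T\otimes1)U_u$ with $T\in\operatorname{Hom}_K(u,\mathbf 1)$. Each such row is a multiple of a coisometry, so GNS representations of $\mathcal Q$ are bounded.

Assume that $\widehat K$ has polynomial growth. Let $\tau$ be a tracial state on $\mathcal Q$, with GNS representation $\pi$, and put $N=\pi(\mathcal Q)''$. Let $\mathcal N$ be the category of finitely generated projective Hilbert $N$-modules. Let $\operatorname{Rep}K$ act on it by tensoring with the underlying Hilbert spaces $H_V$. Then $\tau$ defines a module trace on $\mathcal N$.

For $u,v\in\operatorname{Rep}G$ and $T\in\operatorname{Hom}_K(u,v)$, the matrix $U_v^*(T\otimes1)U_u$ has entries in $\mathcal Q$. Set
$$F(u|_K)=H_u\otimes N,\qquad F(T)=(\mathrm{id}\otimes\pi)\big(U_v^*(T\otimes1)U_u\big).$$
For a $G$-intertwiner $S$ we have $F(S\otimes T)=S\otimes F(T)$. Extending to subobjects gives a $\operatorname{Rep}G$-module functor $\operatorname{Rep}K\to\mathcal N$, with $f=\mathrm{id}$ on restricted representations.

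By Corollary 4.2 it descends. Naturality at $X=\mathbf 1$ then gives $F(T)=T\otimes1$. Taking $v=\mathbf 1$ shows that $\pi$, and hence $\tau$, is the counit $\epsilon$.

The next lemma completes the proof of Theorem B.

**Lemma 4.3.** *Suppose that $\epsilon$ is the only tracial state on $\mathcal Q$. Let $C,C'$ be unital $K$-C\*-algebras, and let $C'$ have a faithful family of tracial states. Then every unital equivariant $*$-homomorphism $\phi\colon\mathrm{Ind}\,C\to\mathrm{Ind}\,C'$ is induced.*

*Proof.* Let $\mathcal C$ and $\tilde{\mathcal C}\subset\mathcal C\otimes\mathcal O(G)$ be the algebraic cores of $C$ and $\mathrm{Ind}\,C$. Put $\mathrm{ev}=\mathrm{id}\otimes\epsilon$ and $\mathcal Q^+=\mathcal Q\cap\ker\epsilon$.

We claim that $\mathrm{ev}\colon\tilde{\mathcal C}\to\mathcal C$ is onto, with kernel $\tilde{\mathcal C}\mathcal Q^+$. This statement concerns only the $K$-comodule $\mathcal C$, and it passes to direct sums and summands. So it suffices to check it for $u|_K$. In that case the induced module is $U_u(H_u\otimes\mathcal Q)$, and the claim is immediate.

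Put $\psi=\mathrm{ev}\circ\phi$. For $y\in\mathcal Q^+$ and every tracial state $\tau$ on $C'$, the hypothesis gives $\tau\psi(y^*y)=0$. Thus $\psi(y)=0$.

Hence $\psi=\phi_0\circ\mathrm{ev}$ for a $K$-equivariant $*$-homomorphism $\phi_0$ on $\mathcal C$. Equivariant completely positive maps on cores extend continuously [H1, Proposition 2.8], so $\phi_0$ extends to $C$. Finally, equivariance of $\phi$ gives
$$\phi(y)=(\psi\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)(y)=(\phi_0\otimes\mathrm{id})(y)\qquad(y\in\tilde{\mathcal C}).\qquad∎$$

## 5. Proof of Theorem C

Let $M$ have an expectation $E$, and put $F=F_M$.

On the modules $H_v\otimes\tilde A$, the functor $-\otimes_{\tilde A}M$ acts on morphisms by including the invariants of $B(H_v,H_w)\otimes\tilde A$ into those of $B(H_v,H_w)\otimes\mathcal L_{\tilde B}(M)$. Apply $\mathrm{id}\otimes E$, pass to direct summands, and use (P2). This gives maps
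$$E\colon\operatorname{Hom}(FX,FY)\to\operatorname{Hom}(X,Y).$$
They are unital, positive and faithful on endomorphism algebras, and they satisfy
$$E\big(F(S)\,T\,F(S')\big)=S\,E(T)\,S',\qquad E\big(f^*(1_u\otimes T)f\big)=1_u\otimes E(T).\tag{12}$$

Define a positive invertible $b_X\in\operatorname{End}(FX)$ by
$$\mathrm{Tr}_X(E(T))=\mathrm{Tr}_{FX}(b_XT).$$
By (12) and the trace property, $b$ is a natural transformation of $F$, not necessarily uniformly bounded.

Fix a generator $u$ satisfying (2), and put $c_X=f_{u,X}\,b_{u\otimes X}\,f_{u,X}^*$. By naturality, $c_X$ commutes with $a_X'$. The second identity in (12) gives
$$\mathrm{Tr}\big(c_X(1_u\otimes T)\big)=\dim u\cdot\mathrm{Tr}(b_XT).\tag{13}$$
By (5) and (12), $E(\mathrm{qtr}\,T)=\mathrm{qtr}\,E(f^*Tf)$ for $T\in\operatorname{End}(u\otimes FX)$. Taking traces and using (4) gives $\mathrm{Tr}((a\otimes b_X)T)=\mathrm{Tr}(c_Xa'_XT)$. Therefore
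$$c_X\,a'_X=a\otimes b_X .\tag{14}$$

Form a graph whose vertices are the pairs $(i,\beta)$ with $i\in I_A$ and $\beta\in\operatorname{Sp}(b_i)$. Call $\beta$ the value of the vertex, and let $e_{i,\beta}$ be the corresponding spectral projection. Declare $(j,\beta')$ a neighbour of $(i,\beta)$ if
$$(1_u\otimes e_{i,\beta})\,f_{u,i}F(t)\,e_{j,\beta'}\ne0\quad\text{for some }t\colon j\to u\otimes i.\tag{15}$$
The graph has three properties.

**(i) The neighbour relation is symmetric.** Apply the Frobenius bijection $y\mapsto(1\otimes y^*)(R_u\otimes1)$ to the morphism in (15). The result is $(1\otimes e_{j,\beta'})f_{\bar u,j}F(t')e_{i,\beta}$, where $t'=(1\otimes t^*)(R_u\otimes1)$. Now use $\bar u\cong u$.

**(ii) Each value is a convex combination, with strictly positive weights, of the values of its neighbours.** Decompose $u\otimes i$ by isometries $t_k\colon j_k\to u\otimes i$ with $j_k\in I_A$. The projections
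$$p_{k,\beta'}=f_{u,i}F(t_k)\,e_{j_k,\beta'}\,F(t_k)^*f_{u,i}^*$$
sum to $1$, and $c_i=\sum\beta'p_{k,\beta'}$ by naturality. Put $m_{k,\beta'}=\mathrm{Tr}(p_{k,\beta'}(1\otimes e_{i,\beta}))$. This is the squared $2$-norm of (15) for $t=t_k$. By (13),
$$\sum\beta'm_{k,\beta'}=\beta\dim u\cdot\mathrm{Tr}(e_{i,\beta})=\beta\sum m_{k,\beta'} .$$
The $t_k$ with $j_k=j$ span $\operatorname{Hom}(j,u\otimes i)$, so exactly the neighbours receive positive total weight.

**(iii) If neighbours have values $\beta'>\beta$, then $\beta'\ge\gamma(u)\beta$.** By (15), $1_{\{\beta'\}}(c_i)(1\otimes e_{i,\beta})\ne0$. Hence for some $\lambda,\mu\in\operatorname{Sp}(a)$ the projections
$$1_{\{\beta'\}}(c_i)\,1_{\{\lambda\}}(a_i')\qquad\text{and}\qquad1_{\{\mu\}}(a)\otimes e_{i,\beta}$$
are not orthogonal. The self-adjoint operator (14) acts on their ranges by $\beta'\lambda$ and $\mu\beta$, respectively. So $\beta'/\beta=\mu/\lambda$.

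Suppose that two neighbours have different values. By (ii), a vertex with a smaller neighbour also has a larger one. By (i) and (iii), we obtain an infinite path $(i_n,\beta_n)$ with $\beta_n\ge\gamma(u)^n\beta_0$.

Since $E$ is unital, $\mathrm{Tr}(b_{i_n})=d_A(i_n)$. Thus
$$\beta_n\le d_A(i_n)/d_B(k_n)$$
for some irreducible $k_n\subset Fi_n$. We have $i_n\subset u^{\otimes n}\otimes i_0$ and $k_n\subset u^{\otimes n}\otimes Fi_0$. Taking $n$-th roots gives $\gamma(u)\le\omega_u(A)\omega_u(B)$, contrary to (2).

So neighbours have equal values, which means that $c_i=1_u\otimes b_i$. Cancelling this invertible operator in (14) gives $a_i'=a_i$. By Lemma 3.1 and (P3), $M$ is induced.

**Consequences.** Let $M\ne0$ be dualizable, and let $R\colon\tilde A\to M\otimes_{\tilde B}\bar M$ belong to a solution of the conjugate equations. Then $E(T)=\|R\|^{-2}R^*(T\otimes1)R$ is an expectation. It is faithful because, by the conjugate equations, $(T\otimes1)R=0$ forces $T=0$.

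Now let $A=B$. Both $M$ and $\bar M$ are induced, and by full faithfulness so are their duality morphisms. This gives the tensor equivalence and the isomorphism of Picard groups. Finite covering spaces correspond to Q-systems in these tensor categories [H1, Proposition 3.8], so they are induced.

For $\theta\in\mathrm{Aut}_G(\tilde A)$, the correspondence $\tilde A$ with left action $\theta$ is isomorphic to some $\mathrm{Ind}\,M_0$. By (P2), $M_0\cong A$ as an equivariant right module. Its left action is therefore an equivariant endomorphism $\theta_0$ of $A$. Equivariant right-module unitaries of $\tilde A$ are scalar, so $\theta=\mathrm{Ind}\,\theta_0$. Induction is injective on homomorphisms, so the same argument for $\theta^{-1}$ shows that $\theta_0$ is invertible.

The last assertion of the theorem is Lemma 2.1. ∎

## 6. Proof of Theorem D

### Tensor categories from a tree

Let $\Lambda$ be the group of sequences $(l_k)_{k\in\mathbb Z}$ in $(\mathbb Z/r)^2$ that vanish for $k\ll0$. Let $\Lambda_n$ be the compact open subgroup of sequences that vanish for $k<n$. Let $t$ be the shift $(tl)_k=l_{k-1}$, and put $P=\Lambda\rtimes\langle t\rangle$. This group is not unimodular, since $t\Lambda_0t^{-1}=\Lambda_1$ has index $r^2$ in $\Lambda_0$.

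The cosets $l+\Lambda_n$ are the vertices of an $(r^2+1)$-regular tree $\mathcal T$. The vertex $v=l+\Lambda_n$ has level $n(v)=n$, parent $l+\Lambda_{n-1}$, and $r^2$ children. The group $P$ acts transitively on vertices and on parent–child pairs. The stabilizer of $o=\Lambda_0$ is $\Lambda_0$.

For $\Gamma=P$ or $\Gamma=\operatorname{Aut}\mathcal T$, define a category $\mathcal B(\Gamma)$. Its objects are the continuous $\Gamma$-equivariant families $(\mathcal H_{vw})_{v,w\in\mathcal T}$ of finite dimensional Hilbert spaces that vanish when $v$ and $w$ are far apart. Its morphisms are equivariant families of linear maps.

With
$$(\mathcal H\otimes\mathcal H')_{vw}=\bigoplus_y\mathcal H_{vy}\otimes\mathcal H'_{yw},$$
this is a rigid C\*-tensor category with simple unit. The conjugate is $\bar{\mathcal H}_{vw}=\overline{\mathcal H_{wv}}$, and the fibrewise canonical vectors solve the conjugate equations. This is the category $\mathcal C_f(\Gamma_o<\Gamma)$ of [AV].

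Let $u\in\mathcal B(\operatorname{Aut}\mathcal T)$ have fibre $\mathbb C$ on adjacent pairs and $0$ elsewhere. Let $x\in\mathcal B(P)$ have $x_{vw}=\mathbb C$ when $w$ is a child of $v$, and $0$ otherwise. Both are irreducible, and $u$ restricts to $x\oplus\bar x$ with $x\not\cong\bar x$.

For an irreducible object, the categorical dimension is the product of the norms in any solution of the conjugate equations. So $u$ has categorical dimension $r^2+1$, and $x$ has categorical dimension $r$.

### A fiber functor

**Proposition 6.1.** *There is a unitary fiber functor $\Phi$ on $\mathcal B(P)=\mathcal C_f(\Lambda_0<P)$ with $\dim\Phi(x)=\dim\Phi(\bar x)=r$.*

*Proof.* Let $e\in M_r(\mathbb C)$ be a rank one projection. Let $\mathfrak A$ be the inductive limit of the algebras $\bigotimes_{|k|\le m}M_r(\mathbb C)$ under $y\mapsto e\otimes y\otimes1$. It is the closed span of the tensors $\bigotimes_{k\in\mathbb Z}y_k$ with $y_k=e$ for $k\ll0$ and $y_k=1$ for $k\gg0$. Thus
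$$\mathfrak A=\mathcal K\otimes\mathfrak A_+,\qquad\mathfrak A_+=\bigotimes_{k\ge0}M_r(\mathbb C),$$
where the compact operators $\mathcal K$ come from the negative positions.

Let $W(l)$, for $l\in(\mathbb Z/r)^2$, be the Weyl (clock and shift) unitaries in $M_r(\mathbb C)$. Let $\Lambda$ act on $\mathfrak A$ by $\bigotimes_k\operatorname{Ad}W(l_k)$, and let $t$ shift the tensor factors to the right. This is a continuous action of $P$.

The subgroup $\Lambda_0$ acts trivially on $\mathcal K$. In $\mathfrak A_+$, the spectral subspace of each character of $\Lambda_0$ is spanned by a single unitary, a finite tensor product of Weyl unitaries. Hence every $\Lambda_0$-equivariant Hilbert $\mathfrak A_+$-module $\mathcal E$ equals $\mathcal E^{\Lambda_0}\otimes\mathfrak A_+$, where $\mathcal E^{\Lambda_0}$ is a Hilbert space.

The projection $p=\bigotimes_{k<0}e\otimes\bigotimes_{k\ge0}1$ is full and $\Lambda_0$-invariant, and $p\mathfrak Ap=\mathfrak A_+$. By Morita equivalence, every $\Lambda_0$-equivariant Hilbert $\mathfrak A$-module with compact identity operator is a finite multiple of $p\mathfrak A$. The equivariant endomorphisms of $p\mathfrak A$ are scalar.

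Let $\mathcal V$ be the category of $P$-equivariant families $(\mathcal E_v)_{v\in\mathcal T}$ of Hilbert $\mathfrak A$-modules with compact identity. Here the maps $g\colon\mathcal E_v\to\mathcal E_{gv}$ form a continuous action compatible with the action on $\mathfrak A$.

By transitivity, evaluation at $o$ is a fully faithful functor from $\mathcal V$ to $\Lambda_0$-equivariant modules. So every object of $\mathcal V$ is a finite multiple of the simple object $\mathcal S$ defined by $\mathcal S_{go}=g(p)\mathfrak A$.

The formula $(\mathcal H\otimes\mathcal E)_v=\bigoplus_w\mathcal H_{vw}\otimes\mathcal E_w$ makes $\mathcal V$ a $\mathcal B(P)$-module category. Since it has only one simple object,
$$\Phi(\mathcal H)=\operatorname{Hom}(\mathcal S,\mathcal H\otimes\mathcal S)$$
is a unitary fiber functor, with tensor structure $S\otimes S'\mapsto(1\otimes S')S$.

Give $\mathfrak A$ the tensor product of the standard trace on $\mathcal K$ and the tracial state on $\mathfrak A_+$. Then $g(p)$ has trace $r^{-n(go)}$. Comparing traces in $\bigoplus_w\mathcal H_{ow}\otimes\mathcal S_w\cong\Phi(\mathcal H)\otimes p\mathfrak A$ gives
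$$\dim\Phi(\mathcal H)=\sum_w r^{-n(w)}\dim\mathcal H_{ow}.$$
This equals $r^2\cdot r^{-1}=r$ for $x$, and $r$ for $\bar x$. ∎

### The quantum group

Apply Woronowicz's duality, using $\Phi$, to the full subcategory of $\mathcal B(\operatorname{Aut}\mathcal T)$ generated by $u$ and to the full subcategory of $\mathcal B(P)$ generated by $x,\bar x$. We obtain compact quantum groups $G$ and $H$. Since $u|_H=x\oplus\bar x$, the group $H$ is a subgroup of $G$.

We have $\dim x=\dim_qx=r$. So $H$ is of Kac type, and $H\subset K$. Also $\dim u=2r$ and $\dim_qu=r^2+1$.

The operator $\rho_u$ lies in $\operatorname{End}_H(u)=\mathbb C^2$, and both $\rho_u$ and $\rho_u^{-1}$ have trace $r^2+1$. Its eigenvalues are therefore $r$ and $r^{-1}$. Hence $\gamma(u)=r^2$.

**Lemma 6.2.** *The quantum group $G$ is coamenable.*

*Proof.* By the Kesten-type criterion [Ba, Theorem 6.1], it suffices to show that $\dim u$ lies in the spectrum of $\chi_u$ in the reduced algebra.

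The $n$-th Haar moment of $\chi_u$ is $\dim\operatorname{Hom}(\mathbf 1,u^{\otimes n})$. This is the number of $(\operatorname{Aut}\mathcal T)_o$-orbits of closed walks of length $n$ at $o$. Odd moments vanish, so the spectrum is symmetric.

Let $\mathcal T_\ell$ be the ball of radius $\ell$ about $o$, and let $\nu_\ell$ be the norm of its adjacency matrix. An orbit of walks inside $\mathcal T_\ell$ has at most $|\operatorname{Aut}\mathcal T_\ell|$ elements, independently of their length. By Perron–Frobenius, the number of closed walks of length $2n$ at $o$ in $\mathcal T_\ell$ is at least a positive constant times $\nu_\ell^{2n}$. Hence $\|\chi_u\|\ge\nu_\ell$.

As $\ell\to\infty$, $\nu_\ell$ tends to the adjacency norm of $\mathcal T$, which is $2\sqrt{r^2}=2r$ [Ke]. So $\|\chi_u\|=2r=\dim u$. ∎

### The homogeneous space and its automorphism

Let $\mathcal M$ be the category of finitely supported families $(X_v)_{v\in\mathcal T}$ of finite dimensional Hilbert spaces. Write $[v]$ for its simple objects. It is a $\operatorname{Rep}H$-module category by $(\mathcal H\otimes X)_v=\bigoplus_w\mathcal H_{vw}\otimes X_w$. By restriction it is a connected $\operatorname{Rep}K$-module category.

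We claim that the weights $d([v])=r^{-n(v)}$ define a module trace. The partial trace condition passes to tensor products, sums and subobjects, so it suffices to check it for $x$ and $\bar x$.

- The object $x\otimes[v]$ is the parent of $v$. Its identity has partial trace $r$, which is the required ratio of weights.
- The object $\bar x\otimes[v]$ is the sum of the $r^2$ children of $v$. The standard solution is a multiple of the canonical one, so the $r^2$ minimal projections have equal partial traces. These sum to $r$, so each equals $1/r$, as required.

This is also a $\operatorname{Rep}K$-module trace. By (P1) and (P4), $(\mathcal M,[o])\simeq(\mathcal M_A,A)$ for a tracial homogeneous space $A$ of $K$, with $d_A([v])=r^{-n(v)}$. Since $u\otimes[v]$ is the sum of the neighbours of $v$, we have $\omega_u(A)=r$.

For $g\in\operatorname{Aut}\mathcal T$ define $(F_gX)_v=X_{g^{-1}v}$. For $\mathcal H\in\operatorname{Rep}G$, the maps $g\colon\mathcal H_{g^{-1}v,g^{-1}w}\to\mathcal H_{vw}$ give unitaries
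$$F_g(\mathcal H\otimes X)\to\mathcal H\otimes F_gX .$$
They are natural because morphisms in $\operatorname{Rep}G$ are $\operatorname{Aut}\mathcal T$-equivariant. They are multiplicative because the action on tensor products is diagonal. So $F_g$ is a $\operatorname{Rep}G$-module autoequivalence, and $F_gF_{g'}=F_{gg'}$.

Choose $g$ of order $r^2+1$ that fixes $o$ and cyclically permutes the branches at $o$. By (P3), $F_g$ comes from an invertible correspondence $M$.

Since $F_g[o]=[o]$, we have $M\cong\tilde A$ as an equivariant right module. Its left action is therefore an equivariant endomorphism $\theta$ of $\tilde A$. The relation $F_g^{r^2+1}=\mathrm{id}$ and ergodicity give $\theta^{r^2+1}=\mathrm{id}$.

Let $o'$ be the parent of $o$. Then $go'$ is a child of $o$, so
$$\frac{d_A(F_g[o])}{d_A([o])}=1,\qquad\frac{d_A(F_g[o'])}{d_A([o'])}=r^{-2}.$$
By Theorem A, $M$ is not induced, and hence neither is $\theta$. Since $A$ has a faithful trace, Lemma 4.3 shows that the counit is not the only tracial state on $\mathcal O(K\backslash G)$. ∎

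## References

- [AV] Y. Arano, S. Vaes, *C\*-tensor categories and subfactors for totally disconnected groups*, Abel Symposia 12 (2016).
- [Ba] T. Banica, *Representations of compact quantum groups and subfactors*, J. Reine Angew. Math. 509 (1999).
- [Ca] T. K. Carne, *A transmutation formula for Markov chains*, Bull. Sci. Math. 109 (1985).
- [DY] K. De Commer, M. Yamashita, *Tannaka–Kreĭn duality for compact quantum homogeneous spaces. I*, Theory Appl. Categ. 28 (2013).
- [H1] M. Hoshino, *Equivariant covering spaces of quantum homogeneous spaces*, arXiv:2301.04975. Numbering refers to the January 2023 version.
- [H2] M. Hoshino, *Finite index quantum subgroups of discrete quantum groups*, arXiv:2503.14044.
- [HS] W. Hebisch, L. Saloff-Coste, *Gaussian estimates for Markov chains and random walks on groups*, Ann. Probab. 21 (1993).
- [Ke] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959).
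- [NT] S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Cours Spécialisés 20, SMF, 2013.
- [NY] S. Neshveyev, M. Yamashita, *Classification of non-Kac compact quantum groups of SU(n) type*, arXiv:1405.6574.
- [Pi] C. Pinzari, *Growth rates of dimensional invariants of compact quantum groups and a theorem of Høegh-Krohn, Landstad and Størmer*, arXiv:1101.4534.
- [Sc] G. Schaumann, *Traces on module categories over fusion categories*, J. Algebra 379 (2013).
- [Va] S. Vaes, *A new approach to induction and imprimitivity results*, J. Funct. Anal. 229 (2005).
- [VV] S. Vaes, M. Valvekens, *Property (T) discrete quantum groups and subfactors with triangle presentations*, arXiv:1804.04006.
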